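\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Problem}{Problem}
\newtheorem{obs}{Observation}
\DeclareMathOperator{\mad}{mad}

\begin{document}
\title{Decomposing planar and sparse graphs into two linear forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deciding whether a graph decomposes into two linear forests whose paths have at most $k$ and at most $\ell$ edges, where $1\le \ell\le k\le\infty$, is known to be NP-complete when $k+\ell\ge4$. We show that all these cases remain NP-complete for simple planar graphs. Except for $(k,\ell)=(\infty,1)$ and $(\infty,\infty)$, they remain NP-complete even for bipartite planar graphs of arbitrarily large girth, a class on which the two exceptions become easy. For $(\infty,1)$ we determine the exact density at which hardness begins. A simple subcubic graph of maximum average degree at most $8/3$ decomposes into a linear forest and a matching unless it contains the Petersen graph minus a vertex, and the problem is NP-complete under every larger bound.
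\end{abstract}

\section{Introduction}
Graphs are finite and, unless stated otherwise, simple. A \emph{decomposition} of a graph is a collection of spanning subgraphs whose edge sets partition its edge set. A \emph{linear forest} is a disjoint union of paths, and it is \emph{$k$-bounded} if none of these paths has more than $k$ edges. For $k,\ell\in\{1,2,\ldots\}\cup\{\infty\}$ with $k\ge\ell$, Campbell, H\"orsch and Moore \cite{CHM} introduced the following problem.
\medskip

\noindent\textbf{$(k,\ell)$-bounded linear forest decomposition ($(k,\ell)$-BLFD):}

\noindent\textbf{Input:} A graph $G$.

\noindent\textbf{Question:} Is $G$ the edge-disjoint union of a $k$-bounded and an $\ell$-bounded linear forest?
\medskip

Hardness had been established for $(\infty,\infty)$ by P\'eroche \cite{Per}, for $(3,3)$ by Bermond et al.\ \cite{BFHP}, and for $(2,2)$, in bipartite graphs, by Jiang, Jiang and Jiang \cite{JJJ}. The main theorem of \cite{CHM} gives NP-completeness, with parallel edges allowed, whenever $\ell\ge2$ or $k\ge9$. The same paper shows that the problem is in P when $k+\ell\le3$. Banerjee, Marciano, Mond, Petr and Portier \cite{BMMPP} completed the classification. They proved that $(k,1)$-BLFD is NP-complete for planar graphs for every finite $k\ge3$, and remarked that the construction of \cite{CHM} can be made planar for $(\infty,1)$.

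The authors of \cite{CHM} suggest studying the hard cases in planar graphs. Our first result settles all of them, and also determines which stay hard in the absence of short cycles.

\begin{Theorem}\label{planar}
If $k+\ell\ge4$, then $(k,\ell)$-BLFD is NP-complete for planar graphs. Moreover:
\begin{enumerate}
\item[(a)] if $(k,\ell)\notin\{(\infty,1),(\infty,\infty)\}$, then for every fixed $g$ it is NP-complete for bipartite planar graphs of girth at least $g$;
\item[(b)] if $(k,\ell)\in\{(\infty,1),(\infty,\infty)\}$, then it is in P for planar graphs of girth at least $12$.
\end{enumerate}
\end{Theorem}

Planar hardness for $(\infty,\infty)$ was conjectured by Cygan et al.\ \cite{CHKLW}. That case follows quickly from classical results, and we claim no novelty for it.

Let $\mad(G)$ be the largest average degree of a subgraph of $G$. By Euler's formula, the problems in (a) are hard for $\mad(G)\le2+\varepsilon$, for every $\varepsilon>0$. The pair $(\infty,1)$, which asks for a linear forest and a matching, behaves differently. Only subcubic graphs can be yes-instances, and it is proved in \cite{CHM} that all subcubic planar graphs of girth at least $9$ are. Such graphs have $\mad(G)<18/7$. We remove the planarity assumption and obtain the optimal density. Let $P^*$ be the Petersen graph with a vertex deleted.

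\begin{Theorem}\label{mad}
A subcubic graph $G$ with $\mad(G)\le8/3$ decomposes into a linear forest and a matching if and only if it has no subgraph isomorphic to $P^*$.
\end{Theorem}

\begin{Theorem}\label{sharp}
$(\infty,1)$-BLFD is NP-complete for each of the following classes:
\begin{enumerate}
\item[(a)] subcubic planar graphs with $\mad(G)\le8/3+\varepsilon$, for any fixed $\varepsilon>0$;
\item[(b)] subcubic planar graphs of girth at least $g$, for any $g$ such that this class contains a no-instance, in particular for $g=5$.
\end{enumerate}
\end{Theorem}

Thus $(\infty,1)$-BLFD for graphs with $\mad(G)\le c$ is in P when $c\le 8/3$ and NP-complete when $c>8/3$. Since $P^*$ has a $5$-cycle, Euler's formula also gives the following.

\begin{Corollary}\label{surface}
Every subcubic graph of girth at least $8$ that embeds in the plane, the projective plane, the torus or the Klein bottle decomposes into a linear forest and a matching.
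\end{Corollary}

The planar case of Corollary \ref{surface} is implicit in work of Hao, Yang and Zhao \cite{HYZ}. They partition the vertices of any planar graph without cycles of length $4$ to $7$ into an independent set and an induced forest, and this can be applied to the line graph. Theorem \ref{mad} has two further predecessors. Montassier et al.\ \cite{MORZ} decompose graphs of fractional arboricity at most $4/3$ into a matching and a forest, which need not be linear. Results of Jakobsen \cite{Jak} and Cariolaro and Cariolaro \cite{CC} imply that subcubic graphs with $\mad(G)\le8/3$ and no $P^*$ are $3$-edge-colourable; see Cranston and Rabern \cite{CR} for a better bound in that setting. The conclusion of Theorem \ref{mad} implies both of these conclusions.

Section \ref{hard} contains the reductions. Section \ref{sparse} proves Theorem \ref{mad}, using the potential method in the style of Kostochka and Yancey \cite{KY} together with Tutte's $1$-factor theorem. We write $e(S)$ for the number of edges inside a vertex set $S$, and $e(S,T)$ for the number of edges between disjoint sets $S$ and $T$.

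\section{Hardness results}\label{hard}
All our problems are in NP, so only hardness needs proof. We view a decomposition as an edge-colouring, and call it \emph{valid} if the red edges form a $k$-bounded linear forest and the blue edges form an $\ell$-bounded one.

\subsection{Preliminaries}
We reduce from two problems.
\medskip

\noindent\textbf{Planar $(\le3,3)$-SAT:}

\noindent\textbf{Input:} A CNF formula with planar incidence graph, whose clauses have two or three literals and whose variables each occur twice positively and once negatively.

\noindent\textbf{Question:} Is the formula satisfiable?
\medskip

\noindent\textbf{Planar 2-in-4-SAT:}

\noindent\textbf{Input:} A family of quadruples of variables, repetitions allowed, with planar incidence multigraph.

\noindent\textbf{Question:} Does some assignment make exactly two entries of each quadruple true?

\begin{Theorem}[\cite{DJPSY}]
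Planar $(\le3,3)$-SAT is NP-complete.
\end{Theorem}

The hardness of the second problem goes back to K\'ara, Kratochv\'il and Wood \cite{KKW}. We include a proof of the form we need.

\begin{Proposition}
Planar 2-in-4-SAT is NP-complete.
\end{Proposition}
\begin{proof}
We may allow negated entries, since an occurrence of $\bar x$ can be replaced by a new variable $y$ together with the quadruple $(x,x,y,y)$.

Take a plane instance of Planar $(\le3,3)$-SAT and put a new variable $q_f$ in each face $f$. Let $e$ be an edge of the incidence graph, representing a literal $\lambda$ and having faces $f,f'$ on its two sides. Introduce variables $p_e,w_e$ and the quadruples $(p_e,\bar\lambda,w_e,q_f)$ and $(p_e,\bar\lambda,w_e,q_{f'})$. Replace each clause by $(p_{e_1},p_{e_2},p_{e_3},q_f)$ or $(p_{e_1},p_{e_2},q_f,\bar q_f)$, where the $e_i$ are its edges and $f$ is an incident face. Drawing $p_e,w_e$ along $e$, with one quadruple on either side, shows that the result is planar.

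The two quadruples of $e$ can be satisfied by a choice of $w_e$ exactly when $q_f=q_{f'}$ and $p_e,\bar\lambda,q_f$ are not all equal. So all $q_f$ agree, and by complementing we may take them to be true. The constraints now say that each clause has exactly one true $p_e$, and that $p_e$ implies the literal of $e$. This is possible if and only if the formula is satisfiable.
\end{proof}

\subsection{Simple gadgets}
As in \cite{CHM,BMMPP}, we force colours by attaching small graphs. To obtain large girth, we construct these as trees.

A \emph{pendant graph} is a graph with a designated leaf, its \emph{tip}. It is \emph{attached} at a vertex by identifying the tip with that vertex. In a valid colouring, its \emph{tip path} is the monochromatic component containing the tip edge. The \emph{join} of pendant graphs is formed by identifying their tips and giving the resulting vertex a new neighbour, which is the new tip.

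For a colour $c$, a \emph{$(c,p)$-forcer} is a pendant tree whose tip path has colour $c$ and length at least $p$ in every valid colouring, and length exactly $p$ in some. A \emph{neutral $p$-forcer} is a pendant tree whose tip path always has length at least $p$, and can have length exactly $p$ in either colour. Attaching a $(c,0)$-forcer means doing nothing. Whenever we construct a colouring, forcers are given tip paths of length exactly $p$.

A \emph{$c$-blocker} is a $(c,p)$-forcer where $p$ is the length bound for $c$. If that bound is infinite, it is a pair of $(c,1)$-forcers instead. Attaching a $c$-blocker at a vertex excludes $c$ from all other edges at that vertex.

\begin{Proposition}\label{forcers}
If $2\le k=\ell<\infty$, there is a neutral $k$-forcer. If $k>\ell$, $k\ge3$ and $(k,\ell)\ne(\infty,1)$, there is a $(c,p)$-forcer for each colour $c$ and each positive integer $p$ not exceeding the bound for $c$.
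\end{Proposition}
\begin{proof}
For the second statement it suffices to find one blocker. Indeed, a path of length $p$ with a $c$-blocker at every vertex except its tip is a forcer with parameter $p$ for the other colour. This yields a blocker for the other colour, and we repeat the construction.

Suppose $\ell\ge2$, and put $h=\lfloor\ell/2\rfloor+1\le\ell$. Let $N_1$ be an edge, and for $p<h$ let $N_{p+1}$ be the join of three copies of $N_p$. A vertex of degree four has two edges of each colour, so the new tip edge prolongs one old tip path. The other two can take the opposite colour because $2p\le\ell$. Thus $N_p$ is a neutral $p$-forcer for $p\le h$.

\textbf{Case 1: $\ell\ge2$ and $k<2h$.} For $h\le p<\ell$, let $N_{p+1}$ be the join of two copies of $N_p$. Their tip paths have different colours since $2p>k$, so $N_{p+1}$ is a neutral $(p+1)$-forcer. This proves the first statement. If $k>\ell$, then $k=\ell+1$, and the join of two copies of $N_\ell$ is a $(\text{red},k)$-forcer.

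\textbf{Case 2: $\ell\ge2$ and $k\ge2h$.} Let $J_0=N_{\lceil\ell/2\rceil}$, and let $J_{i+1}$ be the join of $J_i$ and two copies of $N_h$. Any two of the three tip paths have total length greater than $\ell$. Hence exactly one of them is blue, and so is the new tip edge. Both copies of $N_h$ can have red tip paths. By induction, $J_i$ is a $(\text{blue},\lceil\ell/2\rceil+i)$-forcer for $1\le i\le\lfloor\ell/2\rfloor$, and the last of these is a blocker.

\textbf{Case 3: $\ell=1$.} Now put $h=\lfloor k/2\rfloor+1<k$. Let $A_1$ be an edge and $A_{p+1}$ the join of two copies of $A_p$. Every vertex of degree three has exactly one blue edge. By induction, for $p\le h$, a red tip path of $A_p$ has length at least $p$, length $p$ is attainable, and a blue tip edge is attainable as well. Let $J_0=A_h$, and let $J_{i+1}$ be the join of $J_i$ and $A_h$. The two old tip edges cannot both be red, as $2h>k$. So one is blue, and the new tip edge prolongs the red one. Thus $J_i$ is a $(\text{red},h+i)$-forcer for $1\le i\le k-h$, and the last of these is a blocker.
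\end{proof}

\subsection{Different length bounds}
\begin{Lemma}\label{different}
Theorem \ref{planar}(a) holds when $k>\ell$.
\end{Lemma}
\begin{proof}
Here $k\ge3$. Let the colour \emph{true} be blue if $\ell\ge2$ and red if $\ell=1$, and call the other colour \emph{false}. A \emph{gate} is a tree with three designated pendant edges, the \emph{inputs} $e_1,e_2$ and the \emph{output} $f$, such that:
\begin{itemize}
\item every colouring of the inputs extends to a valid colouring;
\item in every valid colouring, $f$ is true if and only if some input is true;
\item the leaves of $e_1,e_2$ lie in one class of the bipartition, and the leaf of $f$ in the other.
\end{itemize}

\begin{Claim}
A gate exists.
\end{Claim}
\begin{proof}
For $\ell\ge2$, take an edge $uy$, put $e_1,e_2$ at $u$ and $f$ at $y$, and attach a $(\text{red},1)$-forcer and a $(\text{blue},\ell-1)$-forcer at $y$. Then $uy$ and $f$ have different colours. If $f$ is red, then $uy$ completes a blue path of length $\ell$, so both inputs are red. If $f$ is blue, then $uy$ is red, so some input is blue. All four resulting colourings are valid because $k\ge3$ and $\ell\ge2$.

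For $\ell=1$ we use the OR gadget of \cite{BMMPP} with our forcer. Take a path $v_1xv_2$, put $e_i$ at $v_i$ and $f$ at $x$, and attach a $(\text{red},k-2)$-forcer at $v_2$. If $e_2$ is red, then $xv_2$ is blue, $f$ and $xv_1$ are red, and $e_1$ is unrestricted. If $e_2$ is blue, then $xv_2$ completes a red path of length $k-1$. In that case either $xv_1$ is blue and $e_1,f$ are red, or $xv_1$ is red and $e_1,f$ are blue. Again all four colourings are valid.
\end{proof}

An \emph{inverter} is a path $z_0y_1z_1\ldots y_gz_g$ with the following forcers. Each $y_i$ carries a $(\text{blue},\ell-1)$-forcer. If $k<\infty$, each $y_i$ also carries a $(\text{red},k-1)$-forcer. If $k=\infty$, every vertex of the path carries a $(\text{red},1)$-forcer. We \emph{link} two pendant edges by identifying their leaves with $z_0$ and $z_g$.

In a valid colouring the two path edges at $y_i$ have different colours. So do the two edges at $z_i$ outside the forcers, as otherwise a path is too long or $z_i$ has three red edges. Hence the linked edges have different colours. Conversely, if they have different colours, the alternating colouring of the inverter is valid. It does not enlarge their monochromatic components, except by a red forcer edge when $k=\infty$. A \emph{repeater} between two pendant edges consists of a new edge linked to each of them by an inverter, one at either end. It forces equal colours and joins their leaves by a path of odd length.

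Given an instance of Planar $(\le3,3)$-SAT, take one gate for each variable and for each clause of size two. For a clause of size three take two gates, with a repeater from the output of the first to an input of the second. Each clause now has one unused input per literal. Attach a blocker for the colour false at the leaf of its unused output. For each variable, connect the two inputs of its gate to its two positive occurrences by repeaters, and the output to its negative occurrence by an inverter. Call the resulting graph $G$. Its size is linear in that of the formula.

Each variable and clause has been replaced by a tree with at most three connections, so $G$ is planar. Every cycle traverses an inverter, so the girth is at least $g$. Put the input leaves of clause gates in one class and the input leaves of variable gates in the other. Repeaters then join opposite classes, and the remaining inverters join equal classes, so $G$ is bipartite.

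Given a valid colouring, give each variable the value of the output of its gate. Every clause has a true input. If this input is a positive occurrence of $x$, then the gate of $x$ has a true input, so $x$ is true. If it is a negative occurrence, then $x$ is false. So the formula is satisfied. Conversely, given a satisfying assignment, give both inputs of each variable gate the value of that variable. Every clause input then receives the value of its literal, and the colouring extends to $G$.
\end{proof}

\subsection{Equal length bounds}
When $k=\ell$, no colour can be forced. We propagate colours along a chain of components of maximum size, an idea used for stars in \cite{JJJ} and for paths in \cite{CHM}.

\begin{Lemma}\label{equal}
Theorem \ref{planar}(a) holds when $k=\ell$.
\end{Lemma}
\begin{proof}
Here $2\le k<\infty$. We reduce from Planar 2-in-4-SAT. For a variable with $s$ occurrences, take paths $Q_1,\ldots,Q_{2gs}$ of length $k$, and identify the last vertex of $Q_i$ with the second vertex of $Q_{i+1}$. Attach a neutral $k$-forcer at each interior vertex of a $Q_i$ that was not involved in an identification. The result is a tree. Its \emph{ports} are the first vertices of $Q_{2g},Q_{4g},\ldots,Q_{2gs}$.

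By induction on $i$, in a valid colouring every interior vertex of $Q_i$ ends a monochromatic path of length $k$ edge-disjoint from $Q_i$. Hence $Q_i$ is monochromatic, and its colour differs from that of $Q_{i-1}$. Conversely, both alternating colourings of the $Q_i$ extend to the tree. So all ports end paths of length $k$ of one common colour, and either colour is possible.

For each quadruple add a vertex adjacent to four ports, one for each entry. Use every port once, assigning the ports of each tree in the cyclic order given by the plane embedding. The resulting graph is planar. Distances between ports within a tree are even and at least $2g$, so it is bipartite and has girth at least $g$.

In a valid colouring all edges leaving a given tree have the same colour, and each added vertex has two edges of each colour. This gives a solution of the instance. Conversely, a solution prescribes the colours of these edges, and we colour each tree so that its ports end paths of the opposite colour. The components through the added vertices have length two, so the colouring is valid.
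\end{proof}

\begin{Lemma}\label{infinite}
$(\infty,\infty)$-BLFD is NP-complete for planar graphs. A planar graph of girth at least $12$ is a yes-instance if and only if its maximum degree is at most four.
\end{Lemma}
\begin{proof}
Hamiltonicity is NP-complete for cubic planar graphs \cite{GJT}. By Kotzig's theorem \cite{Kot}, a cubic graph is Hamiltonian if and only if its line graph $L$ decomposes into two Hamiltonian cycles. In our case $L$ is planar and $4$-regular. Let $L$ have $n$ vertices and delete one of them, $v$. As $L-v$ has $2(n-2)$ edges, a decomposition into two linear forests consists of two Hamiltonian paths. Their four ends are the four neighbours of $v$. Such decompositions therefore correspond to decompositions of $L$ into two Hamiltonian cycles.

The degree condition is clearly necessary. A minimal no-instance of maximum degree at most four has no vertex of degree at most one and no two adjacent vertices of degree two, since the edge concerned could be coloured last. If each vertex of degree two takes $1/5$ from each neighbour, we see that its average degree is at least $12/5$. This is impossible in a planar graph of girth at least $12$.
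\end{proof}

\subsection{A matching and an arbitrary linear forest}
\begin{proof}[Proof of Theorem \ref{sharp}]
Call a subcubic planar pendant graph a \emph{red gadget} if it has a valid colouring and its tip edge is red in all valid colourings. We first give a reduction from Planar $(\le3,3)$-SAT for any red gadget $R$ and any integer $n\ge1$. The variable cycle is adapted from \cite{CHM}.

For each variable take a cycle of length $2n+4$ with two opposite edges $u_1u_2$ and $u_3u_4$. Give each other vertex $w$ of the cycle a new neighbour $w'$ carrying two copies of $R$. For each clause $C$ take a vertex $v_C$, which carries a copy of $R$ if $|C|=2$. For each occurrence of a variable in $C$, add a path $u_iy_1z_1\ldots y_nz_nv_C$ with a copy of $R$ at every $y_j$. We use $u_1,u_2$ for the positive occurrences and $u_3$ for the negative one. The resulting graph is subcubic and planar.

In a valid colouring the edges $ww'$ are blue. So all edges of a variable cycle other than $u_1u_2$ and $u_3u_4$ are red, and these two are not both red. Make the variable true exactly when $u_1u_2$ is red. Each $v_C$ has a blue edge, which lies on an occurrence path. Going backwards along that path, the colours are forced to alternate, so $u_iy_1$ is blue. Both cycle edges at $u_i$ are then red, and the literal is true.

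Conversely, take a satisfying assignment. On each variable cycle let the only blue edge be $u_3u_4$ if the variable is true, and $u_1u_2$ otherwise. Colour each occurrence path alternately, starting with blue exactly when its literal is true. At each $v_C$ keep one blue edge and recolour the others red. Colour the edges $ww'$ blue and the copies of $R$ validly. Every occurrence path still has a blue edge, so the colouring is valid.

(a) Let $D$ consist of triangles $pqr$ and $qrs$ and a tip edge at $p$; this graph is also used in \cite{BMMPP}. A blue tip edge would force a red triangle or a red $4$-cycle, while colouring only $pq$ and $rs$ blue is valid. So $D$ is a red gadget. Put $R_0=D$, and obtain $R_{j+1}$ from the join of $R_j$ and $D$ by subdividing its tip edge. Each $R_j$ is a red gadget. We take $n=1$ and $R=R_m$, and put $\delta=2/m$.

We split three units from every edge between its ends so that no vertex receives more than $4+\delta$. This gives $\mad(G)\le\frac23(4+\delta)$, which suffices for large $m$.

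In $D$, give the tip $2$, give $s$ two units from each of its edges, and split the edges of $pqr$ evenly. Then each of $p,q,r,s$ receives $4$. Suppose that $j<m$ and the tip of $R_j$ receives $t=2-j\delta$. In $R_{j+1}$, let $y$ be the identified vertex and $z$ the subdividing vertex. Give $y$ the amount $2-t+\delta$ from $yz$, and give the tip $t-\delta$. Then $y$ receives $4+\delta$ and $z$ receives $4$. In this way the tip of $R_m$ receives nothing.

Outside the copies of $R$, split the edges of variable cycles evenly, give all of $ww'$ to $w'$ and all of $u_iy_1$ to $y_1$, and give $z_1$ two units from each of its edges. These vertices all receive at most $4$.

(b) Let $H$ be a no-instance in the class with the fewest edges, and let $uv\in E(H)$. Obtain $H_1$ by subdividing $uv$ and adding a tip edge at the new vertex. A valid colouring with a blue tip edge would give a valid colouring of $H$. So $H_1$ is a red gadget if it has a valid colouring at all.

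Suppose it has none. Let $H_2$ be $H-uv$ with a new pendant edge at each of $u$ and $v$. By minimality $H-uv$ has a valid colouring, and this extends to $H_2$. If both new edges were blue, $H$ would have a valid colouring, and if exactly one were blue, $H_1$ would have one. Thus $H_2$ is a red gadget, with either new leaf as its tip.

In both cases we have a red gadget of girth at least $g$, and we apply the reduction with $n=g$. Finally, no cubic graph is a yes-instance, and the dodecahedron has girth $5$.
\end{proof}

Theorem \ref{planar} follows from Lemmas \ref{different}, \ref{equal} and \ref{infinite}, Theorem \ref{sharp} and Corollary \ref{surface}.

\section{Subcubic graphs of maximum average degree $8/3$}\label{sparse}
We now prove Theorem \ref{mad}. The graph $P^*$ is not $3$-edge-colourable (see \cite{CR}), so it has no decomposition into a linear forest and a matching. For the converse we prove a stronger statement.

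\subsection{Preliminaries}
A \emph{marked graph} is a subcubic graph $G$ with a set $B$ of \emph{blocked} vertices, each of degree at most two. The other vertices are \emph{free}. An \emph{$i$-vertex} is a free vertex of degree $i$. A \emph{solution} is a matching $M$ that covers no blocked vertex and such that $G-M$ is a linear forest. We refer to $G-M$ as \emph{the forest}. The \emph{potential} of $S\subseteq V(G)$ is
\[\rho(S)=4|S|-3e(S)-3|S\cap B|.\]
It satisfies $\rho(S\cup T)+\rho(S\cap T)\le\rho(S)+\rho(T)$. We call $G$ \emph{sparse} if $\rho(S)\ge-1$ for all $S$, $\rho(S)\ge0$ for all $S$ disjoint from $B$, and $G-B$ contains no $P^*$. Theorem \ref{mad} follows from the case $B=\emptyset$ of the next result.

\begin{Theorem}\label{marked}
Every sparse marked graph has a solution.
\end{Theorem}

\begin{obs}[Leaf rule]
If $v$ is a $1$-vertex with neighbour $u$, then every solution of $G-v$ extends to $G$: put $uv$ in $M$ if $u$ already has two forest edges, and in the forest otherwise.
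\end{obs}

\subsection{Structural properties of a minimum counterexample}
Let $G$ be a counterexample to Theorem \ref{marked} with the fewest free vertices and, subject to this, the fewest vertices. Write $V=V(G)$ and $r=\rho(V)\ge-1$. Clearly $G$ is connected. It is not a path, and three blocked vertices cannot induce a connected subgraph, so $G$ has a free vertex.

\begin{Lemma}\label{gap}
The set $B$ is independent, and for $\emptyset\ne S\subsetneq V$:
\begin{enumerate}
\item[(a)] $\rho(S)\ge1$;
\item[(b)] if $S\not\subseteq B$, then $\rho(S)\ge r+2$;
\item[(c)] if $S\not\subseteq B$ and $|V\setminus S|\ge2$, then $\rho(S)\ge r+3\ge2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $S\not\subseteq B$. For (b), it suffices to find $T\supsetneq S$ with $\rho(T)\le\rho(S)-2$, as we can iterate until we reach $V$. If a vertex outside $S$ has two neighbours in $S$, or is blocked and has a neighbour in $S$, then adding it gives such a $T$.

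Otherwise call $S$ \emph{closed}. The edges leaving $S$ then have distinct free outer ends. Let $G_S$ consist of $G[S]$ and these edges. By minimality and the leaf rule, $G_S$ has a solution. Given any solution $M_S$ of $G_S$, form a marked graph $G'$ from $G-S$ as follows.
\begin{itemize}
\item Block the outer end of each edge of $M_S$ leaving $S$.
\item For each component $P$ of $G_S-M_S$ that contains an edge leaving $S$, add a blocked vertex adjacent to the one or two outer ends on $P$.
\end{itemize}
The graph $G'$ is simple and has fewer free vertices than $G$. If it had a solution $M'$, then $M'\cup M_S$ would be a solution of $G$, with the paths $P$ taking the places of the added vertices. So $G'$ is not sparse. Its free vertices induce a subgraph of $G-B$, so some $U\subseteq V(G')$ has potential $\rho'(U)\le-2$ in $G'$.

Let $W=U\cap V$ and $T=S\cup W$, and let $p$ be the number of paths $P$ with an outer end in $W$. Each newly blocked vertex of $W$ contributes $-3$ to $\rho'(U)-\rho(W)$. A path $P$ with $j\ge1$ outer ends in $W$ contributes at least $1-3j$, and the other paths contribute at least $0$. Hence
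\begin{equation}\label{drop}
-2\ge\rho'(U)\ge\rho(W)-3e(S,W)+p=\rho(T)-\rho(S)+p.
\end{equation}
This proves (b).

If two blocked vertices were adjacent, they and a free neighbour would form a set of potential at most $0$. By (b) this set would be $V$, and by sparseness $G$ would be a path. So $B$ is independent. Together with (b), this gives (a).

For (c), suppose $\rho(S)=r+2$. By (b), the only $T\supsetneq S$ with $\rho(T)\le\rho(S)-2$ is $V$. In particular $S$ is closed. Take an edge $st$ with $s\in S$ and $t\notin S$. By (a), the graph $G[S\cup\{t\}]$ with $t$ blocked is sparse, so it has a solution. By the leaf rule, we can therefore choose $M_S$ with $st\notin M_S$. Then \eqref{drop} holds with $T=V$ and $p\ge1$, a contradiction.
\end{proof}

Blocking a vertex lowers potentials by at most $3$, and adding a blocked leaf lowers them by at most $2$. So Lemma \ref{gap} and minimality give the following.

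\begin{obs}\label{cheap}
Delete at least two vertices of $G$, not all blocked. Any marked graph obtained by then blocking one vertex, or by adding one blocked leaf, has a solution.
\end{obs}

\begin{Lemma}\label{easy}
Every free vertex has degree at least two, no two $2$-vertices are adjacent, and the neighbour of a blocked leaf is a $3$-vertex.
\end{Lemma}
\begin{proof}
The first statement follows from the leaf rule. If $x,y$ are adjacent $2$-vertices, extend a solution of $G-x$ to $G-xy$. Put $xy$ in $M$ if neither end is covered. Otherwise one end is isolated in the forest, and we put $xy$ in the forest. If a blocked leaf $b$ is adjacent to a $2$-vertex $x$, extend a solution of $G-\{b,x\}$ to $G-b$ and put $bx$ in the forest.
\end{proof}

\begin{Lemma}\label{two}
No $3$-vertex is adjacent to two $2$-vertices.
\end{Lemma}
\begin{proof}
Suppose $v$ has neighbours $x,y,c$, where $x,y$ are $2$-vertices whose other neighbours are $x',y'$. Let $G_0=G-\{v,x,y\}$, which contains $x',y',c$ by Lemma \ref{easy}. Let $G_1=G-\{vx,vy\}$. A solution $M$ of $G_1$ extends to $G$ in both of the following situations.
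\begin{enumerate}
\item[(i)] \emph{$vc\in M$, and $x,y$ are in different components of the forest.} Add $vx,vy$ to the forest.
\item[(ii)] \emph{$vc\notin M$, and at most one of $xx',yy'$ is in $M$.} By symmetry we may assume that $y$ is uncovered and $x$ is not in the forest component of $v$. This is clear if one of $x,y$ is covered. Otherwise $v,x,y$ are three leaves of the forest and cannot lie on one path. Add $vy$ to $M$ and $vx$ to the forest.
\end{enumerate}

If $x'=y'$, apply Observation \ref{cheap} to $G_0$ with $v$ as a blocked leaf at $c$. Adding $x,y$ by the leaf rule gives (ii). Hence $x'\ne y'$.

Let $G_2$ be $G_0$ with a new free vertex $z$ adjacent to $x'$ and $y'$. Given a solution of $G_2$, we could split $z$ into $x,y$ and add $v$ by the leaf rule, reaching (i) or (ii). So $G_2$ is not sparse. By Lemma \ref{gap}(a,c) it satisfies both potential conditions, so its free vertices contain a copy of $P^*$ through $z$. The other eight vertices of this copy form a set $Z$ with $x',y'\in Z$ and $\rho(Z)\le2$. Lemma \ref{gap}(c) now gives $r=-1$, and so $B\ne\emptyset$. It follows that
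\begin{equation}\label{four}
\rho(W)\ge4\quad\text{whenever }\{x',y',c\}\subseteq W\subseteq V(G_0)\setminus B,
\end{equation}
since $W\cup\{v,x,y\}$ is a proper subset of $V$ of potential $\rho(W)-3$. In particular $c\notin Z$. Also $c$ has no neighbour in $Z$, as otherwise $Z\cup\{c\}$ would violate \eqref{four} if $c$ is free, and Lemma \ref{gap}(a) if $c$ is blocked.

Thus $G_3=G_0+x'c$ is simple. Given a solution of $G_3$, we could replace $x'c$ by $xx'$ and $vc$, both in the same part as $x'c$, and add $y$ by the leaf rule. This again gives (i) or (ii), so $G_3$ is not sparse. As $x'$ is free, Lemma \ref{gap}(c) shows that all potentials in $G_3$ are at least $-1$. Whichever of the other two conditions fails, we obtain $X\subseteq V(G_0)\setminus B$ with $x',c\in X$ and $\rho(X)\le3$. Since $x'\in X\cap Z$, we have $\rho(X\cap Z)\ge2$. Hence $\rho(X\cup Z)\le3+2-2=3$, contradicting \eqref{four}.
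\end{proof}

\subsection{Discharging}
\begin{Lemma}\label{regular}
We have $B=\emptyset$ and $r=0$, and every $3$-vertex is adjacent to exactly one $2$-vertex.
\end{Lemma}
\begin{proof}
Give a vertex of degree $d$ the charge $8-3d$ if it is free, and $2-3d$ if it is blocked. The total is $2r\ge-2$. Let each $2$-vertex send $1$ to each neighbour. By Lemmas \ref{easy} and \ref{two}, the final charges are as follows. A $2$-vertex has $0$. A $3$-vertex has $0$ if it is adjacent to a $2$-vertex, and $-1$ otherwise. A blocked leaf has $-1$, and a blocked vertex of degree two has at most $-2$. If $B=\emptyset$, then $r\ge0$ and the lemma follows. So suppose $b\in B$.

\textbf{Case 1: $b$ has degree two.} The charges show that $B=\{b\}$ and that both neighbours $x,y$ of $b$ are $2$-vertices. Let $x'$ be the other neighbour of $x$. By Observation \ref{cheap}, $G-\{x,b,y\}$ has a solution not covering $x'$. Add $xx'$ to $M$, add $y$ by the leaf rule, and put $xb,by$ in the forest. This solves $G$.

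\textbf{Case 2: $b$ is a leaf.} Let its neighbour be $u$, and let $a,v$ be the other neighbours of $u$. In all solutions below, $u$ has two forest edges, one of them $ub$, so $u$ lies on no cycle of $G-M$.

Suppose $v$ is a $2$-vertex. Applying Observation \ref{cheap} to $G-\{b,u,v\}$, with $v$ restored as a blocked leaf, gives a solution of $G-\{b,u\}$ not covering $v$. Add $ua$ by the leaf rule, and put $uv$ in $M$ exactly when $ua\notin M$. This solves $G$. By symmetry, $u$ is adjacent to no $2$-vertex.

So $b$ and $u$ have final charge $-1$, and all other vertices have final charge $0$. Hence $B=\{b\}$, both $a$ and $v$ are $3$-vertices, and $v$ is adjacent to a $2$-vertex $y$. Let $c$ be the third neighbour of $v$, let $y'$ be the other neighbour of $y$, and put $G_0=G-\{b,u,v,y\}$.

If $y'=c$, take a solution of $G_0$ not covering $c$, and add $ua$ by the leaf rule. If $ua\notin M$, add $uv$ and $yc$ to $M$. Otherwise $a\ne c$, and we add $vc$ to $M$. Either choice solves $G$.

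If $y'\ne c$, add to $G_0$ a blocked vertex $z$ adjacent to $y'$ and $c$. To see that this graph is sparse, it suffices by Lemma \ref{gap}(a) to show $\rho(Z)\ge4$ whenever $y',c\in Z\subseteq V(G_0)$. Put $Z^+=Z\cup\{b,u,v,y\}$. If $a\in Z$, then $\rho(Z)-5=\rho(Z^+)\ge-1$. If $a\notin Z$, then $\rho(Z)-2=\rho(Z^+)\ge2$, by Lemma \ref{gap}(c) or because $\rho(V\setminus\{a\})=r+5$.

So there is a solution. Replace $y'zc$ by $y'yvc$ in its forest and add $ua$ by the leaf rule. If $ua\notin M$, put $uv$ in $M$. Otherwise move $vy$ into $M$ and put $uv$ in the forest. This solves $G$.
\end{proof}

\subsection{The case of equality}
It remains to show that a counterexample as in Lemma \ref{regular} must be $P^*$.

\begin{Lemma}\label{cuts}
Every edge cut of $G$ with at most two edges consists of the two edges at a $2$-vertex.
\end{Lemma}
\begin{proof}
The potentials of the two sides of a cut with $j$ edges sum to $3j$, so $j\ge2$ by Lemma \ref{gap}(b). Suppose $\{e_1,e_2\}$ is a cut with at least two vertices on each side. As $G$ has no bridge, $e_1$ and $e_2$ are disjoint.

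For either side $S$, let $G_S$ be $G[S]$ together with the pendant edges $e_1,e_2$. All nonempty subsets of $S$ have potential at least $3$. Therefore $G_S$ has solutions of each of the following kinds.
\begin{enumerate}
\item[(1)] One containing neither $e_1$ nor $e_2$. To find it, block both outer ends.
\item[(2)] For each $i$, one containing $e_i$. To find it, solve $G[S]$ with the inner end of $e_i$ blocked, add $e_i$ to $M$, and use the leaf rule.
\item[(3)] One containing at most one of $e_1,e_2$, with the outer ends in different components of the forest. To find it, identify the outer ends into one free vertex. Every set containing that vertex has positive potential, so the graph is sparse.
\end{enumerate}
If on some side the solution (3) contains neither edge, it combines with (1) on the other side to solve $G$. Otherwise, by (2) and (3), each side realises at least two of the three nonempty subsets of $\{e_1,e_2\}$ as $M\cap\{e_1,e_2\}$. Some subset is then realised on both sides. The two solutions combine, since no cycle can cross a cut with at most one forest edge.
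\end{proof}

\begin{proof}[Proof of Theorem \ref{marked}]
By Lemma \ref{regular}, the $3$-vertices induce disjoint cycles, which we call \emph{rims}. The other edges are \emph{spokes}.

\begin{Claim}\label{cycle}
If a matching $M$ covers all $3$-vertices, then $G-M$ has a cycle through a $2$-vertex.
\end{Claim}
\begin{proof}
Otherwise choose a violating $M$ for which $G-M$ has the fewest cycles. The graph $G-M$ has maximum degree at most two and is not a linear forest, so it contains a rim. Three consecutive vertices $v_1,v_2,v_3$ of this rim are matched to distinct $2$-vertices $x_1,x_2,x_3$, which are leaves of $G-M$. By symmetry, $x_1$ and $x_2$ lie on different paths. Replace $v_1x_1,v_2x_2$ by $v_1v_2$ in $M$. This merges the rim and these two paths into one path, a contradiction.
\end{proof}

Give spokes weight $1/2$ and rim edges weight $1/4$. The edges at each vertex have total weight $1$. Every edge cut has an even number of rim edges, so by Lemma \ref{cuts} it has weight at least $1$. Thus $G-T$ has at most $|T|$ components for every nonempty $T\subseteq V$.

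If $|V|$ were even, Tutte's theorem \cite{Tut} would give a perfect matching, contrary to Claim \ref{cycle}. So $|V|$ is odd. By parity, $G-T$ then has at most $|T|-1$ odd components, and Tutte's theorem gives a perfect matching of $G-x$ for every vertex $x$.

Let $x$ be any $2$-vertex and $M$ any perfect matching of $G-x$. The other $2$-vertices are leaves of $G-M$. By Claim \ref{cycle}, $G-M$ has a cycle consisting of $x$ and a subpath of a rim. So the two neighbours of every $2$-vertex lie on the same rim. As $G$ is connected, there is a single rim $v_0\ldots v_{2t-1}$, with indices taken modulo $2t$. Here $|V|=3t$, so $t\ge3$ is odd.

\begin{Claim}\label{opposite}
For every $i$, the vertices $v_i$ and $v_{i+t}$ are adjacent to a common $2$-vertex $x_i$.
\end{Claim}
\begin{proof}
For $x$ and $M$ as above, write the cycle as $xv_iv_{i+1}\ldots v_{i+j}x$. We have $j\ge2$, as a triangle through $x$ would contradict Lemma \ref{cuts}. The vertices $v_{i+1},\ldots,v_{i+j-1}$ are matched along spokes, and $v_{i-1}v_i,\ v_{i+j}v_{i+j+1}\in M$.

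Let $O(M)$ consist of $v_{i+j}$ and the rim vertices matched along spokes. A \emph{run} is a maximal sequence of consecutive rim vertices in $O(M)$. Then $v_{i+1},\ldots,v_{i+j}$ is a run, which we call \emph{active}. Note that the last vertex of the active run and the vertex just before that run are adjacent to a common $2$-vertex.

Let $v_m$ be the first vertex of the next run in cyclic order; this is the active run itself if there is no other. Since $j\ge2$, the vertex $v_m$ is matched to a $2$-vertex $x'$. Switch $M$ along the alternating path $xv_{i+j}v_{i+j+1}\ldots v_mx'$. We get a perfect matching $M'$ of $G-x'$ in which the rim vertices matched along spokes are those of $O(M)\setminus\{v_m\}$. As $v_{m-1}v_m\in M'$, the cycle of $G-M'$ through $x'$ follows the rim forwards from $v_m$ to the first vertex outside $O(M)$. So $O(M')$ arises from $O(M)$ by shifting the run that starts at $v_m$ forwards by one, and the shifted run is now active.

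Repeating this step shifts the runs in turn and preserves their lengths. Our original run of length $j$ therefore becomes active in every position. Hence $v_a$ and $v_{a+j}$ are adjacent to a common $2$-vertex for every $a$. Each rim vertex has only one spoke, so $v_{a-j}=v_{a+j}$, and $j=t$.
\end{proof}

If $t=3$, Claim \ref{opposite} says that $G=P^*$, which is not sparse. If $t\ge5$, let $M$ consist of
\[v_0v_1,\quad v_tv_{t+1},\quad v_2v_3,\quad v_{t+3}v_{t+4},\quad v_iv_{i+1}\ \ (5\le i\le t-2,\ i\text{ odd}),\]
together with the spokes at all other rim vertices. Each $x_i$ has a neighbour on a listed edge, so $M$ is a matching. It covers every vertex except $x_0,x_1,x_3$. These three lie on the paths
\[x_3v_{t+3}v_{t+2}v_{t+1}x_1v_1v_2x_2\qquad\text{and}\qquad x_0v_0v_{2t-1}\ldots v_{t+4}x_4\]
of $G-M$, and $x_2,x_4$ are leaves of $G-M$. So no cycle of $G-M$ contains a $2$-vertex, contradicting Claim \ref{cycle}.
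\end{proof}

\section{Conclusion}
The complexity of $(k,\ell)$-BLFD is now known for all $k$ and $\ell$ in planar graphs and in planar graphs of large girth. Two finer questions remain for the exceptional pairs.

Campbell, H\"orsch and Moore \cite{CHM} ask for the least $\alpha$ such that all subcubic planar graphs of girth at least $\alpha$ decompose into a linear forest and a matching. We have $6\le\alpha\le8$, and we have not determined the exact value. By Theorem \ref{sharp}(b), the problem is NP-complete for every girth bound below $\alpha$. By Theorem \ref{sharp}(a), a bound on the maximum average degree alone cannot give $\alpha\le7$.

\begin{Problem}
Is there a subcubic planar graph of girth $6$ or $7$ with no decomposition into a linear forest and a matching?
\end{Problem}

The pair $(\infty,\infty)$ is the only hard pair for which we do not know the density at which hardness begins.

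\begin{Problem}
For which $c$ is $(\infty,\infty)$-BLFD NP-complete for graphs with $\mad(G)\le c$?
\end{Problem}

\end{document}
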